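\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\hi}{\hat{\imath}}

\begin{document}

\title[Merging, splitting and the stochastic $R$ matrix]
{Merging, splitting and the stochastic $\boldsymbol{R}$ matrix
for $\boldsymbol{U_q(A^{(1)}_n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
We give a short proof of the sum rule and the special point factorization
of the $U_q(A^{(1)}_n)$ quantum $R$ matrix for symmetric tensor representations,
both due to Kuniba, Mangazeev, Maruyama and Okado.
The sum rule says that the $R$ matrix leaves the product of the quantum
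symmetric algebra unchanged.
The factorized formula is a coproduct followed by a product.
All the intertwining relations involved reduce to the addition law of $q$-integers.

\vspace{0.4cm}

\section{Introduction}\label{sec:int}

A solvable vertex model can serve as a Markov process when its weights
are non-negative and add up to one over the outgoing states.
For the symmetric tensor representations $V_l \ot V_m$ of
$U_q(A^{(1)}_n)$ \cite{D,J}, this was achieved by
Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO} through two results.
First, a gauge transform $S(z)$ of the quantum $R$ matrix $R(z)$
has unit sums for all $l,m$ and $z$ \cite[Th.~6]{KMMO}.
Second, for $l \le m$ every element of $R(q^{l-m})$ is a product of
$q$-binomials \cite[Th.~2]{KMMO},
which leads to an $n$-species version of Povolotsky's $q$-Hahn weight \cite{P}.

Several derivations are available.
In \cite{KMMO} the product formula is substituted into the intertwining relation
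and the resulting four-term identity is verified.
The sum rule is obtained there by expanding powers of the coproducts of the
lowering operators.
These arguments import two facts from the theory of the tetrahedron equation \cite{KOS},
namely the regularity of $R(z)$ at $z=q^{l-m}$ and a transposition symmetry of $R(z)$.
Bosnjak and Mangazeev \cite{BM} recover both results
from a multiple hypergeometric sum for the whole $R$ matrix.
One may also identify $S(z)$ with a fusion \cite{KRS} of the $l=m=1$ weights
and inherit the sum rule from that case \cite{Ku}; see also \cite{BW}.
Korotkikh \cite{Ko} has realized the $q$-Hahn weights of any rank as
the elements of an isomorphism between tensor products of evaluation modules
with generic highest weights.

The purpose of this paper is to prove both results from the definition of $R(z)$,
with no formula for generic $z$, no fusion of weights and no summation identity.
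Let $M: V_a \ot V_b \to V_{a+b}$ and $D: V_{a+b} \to V_a \ot V_b$
be the merging and splitting maps (\ref{M}) and (\ref{D}).
Then the two theorems take the form
\begin{align}\label{two}
M\check{R}(z) = M,
\qquad\qquad
\check{R}(q^{l-m}) = \binom{m}{l}_{\!q^2}^{\!-1}(M \ot 1)(1 \ot D).
\end{align}
The first holds because the two sides are $U_q(A_n)$-linear maps into
an irreducible module and agree on the top vector.
The second holds because the two sides are $U_q(A^{(1)}_n)$-linear and agree on the
top vector, which generates the tensor product.
The $q$-binomials are the coefficients of $D$, and the gauge factor
is a ratio of two coefficients of $M$.

The tools themselves are familiar.
Up to conventions, $M$ and $D$ are the product and the coproduct of the
quantum symmetric algebra (cf.~\cite{HH}), or the trivalent vertices of
symmetric webs \cite{RT}.
That they respect the affine action for suitable spectral parameters is
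the principle behind fusion \cite{KRS}.
Composing a splitting with a merging is a standard device for quantum affine algebras;
see for example \cite{KKKO,OS}.
Lemma \ref{le:cyc} is an elementary instance of cyclicity
theorems of the type found in \cite{AK,Ka}.
The idea that the sum rule follows from the normalization by
$U_q(A_n)$ symmetry is that of \cite{KMMO}, and we use it in a dual form.
What we add is the reading (\ref{two}) of the two theorems and the proof it yields.
Everything needed is proved below, apart from the existence of $R(z)$,
which the statements presuppose.

Section \ref{ss:R} treats the factorization and Section \ref{ss:S} the sum rule.
Section \ref{sec:end} reviews the argument, and
Appendix \ref{app:ex} illustrates it in a small case.

We fix $n \ge 1$ and a nonzero complex number $q$ that is not a root of unity.
We write $[r]=\frac{q^r-q^{-r}}{q-q^{-1}}$, $[r]!=[1][2]\cdots[r]$,
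$(z;q)_r=\prod_{j=0}^{r-1}(1-zq^j)$ and $(q)_r=(q;q)_r$.
The $q$-binomial $\binom{r}{s}_{\!q}$ is $\frac{(q)_r}{(q)_s(q)_{r-s}}$
for $0 \le s \le r$ and is $0$ otherwise.
For integer arrays $\alpha,\beta$ of the same length we put
\begin{align*}
|\alpha| = \sum_i \alpha_i, \qquad
\pr{\alpha}{\beta} = \sum_{i<j}\alpha_i\beta_j .
\end{align*}

\section{$R$ matrix in terms of merging and splitting}\label{sec:R}

\subsection{\mathversion{bold}Quantum $R$ matrix at $z=q^{l-m}$}\label{ss:R}

We keep the conventions of \cite{KMMO}.
The algebra $U_q(A^{(1)}_n)$ has generators $e_i,f_i,k_i^{\pm1}$ $(i \in \Z/(n+1)\Z)$
and the coassociative coproduct
\begin{align*}
\Delta k_i = k_i \ot k_i,\qquad
\Delta e_i = 1\ot e_i + e_i \ot k_i,\qquad
\Delta f_i = f_i\ot 1 + k_i^{-1}\ot f_i .
\end{align*}
For $l \ge 0$, let $B_l=\{\alpha \in \Z_{\ge0}^{n+1} \mid |\alpha|=l\}$
and let $V_l$ be the vector space with basis $|\alpha\rangle$ $(\alpha \in B_l)$.
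For $x \in \C^\times$, we denote by $V_l(x)$ this space with the action
\begin{align}\label{act}
e_i|\alpha\rangle = x^{\epsilon}[\alpha_i]\,|\alpha-\hi\rangle,\quad
f_i|\alpha\rangle = x^{-\epsilon}[\alpha_{i+1}]\,|\alpha+\hi\rangle,\quad
k_i|\alpha\rangle = q^{\alpha_{i+1}-\alpha_i}|\alpha\rangle .
\end{align}
Here and below $\epsilon=1$ if $i=0$ and $\epsilon=0$ otherwise.
Positions in an array are read modulo $n+1$,
the array $\hi$ has $1$ in position $i$, $-1$ in position $i+1$ and $0$ elsewhere,
and a vector whose label has a negative entry is zero.
We call $u_l=|0,\ldots,0,l\rangle$ the top vector.

Let $l,m\ge 1$.
The quantum $R$ matrix \cite{D,J} is the unique matrix $\check{R}(z)$,
rational in $z$, which for generic $z=x/y$ is a homomorphism
$V_l(x)\ot V_m(y) \to V_m(y)\ot V_l(x)$ and satisfies
\begin{align}\label{nor}
\check{R}(z)(u_l \ot u_m) = u_m \ot u_l .
\end{align}
Its elements are defined by
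\begin{align*}
\check{R}(z)(|\alpha\rangle\ot|\beta\rangle)
= \sum_{\gamma\in B_l,\,\delta\in B_m}
R(z)^{\gamma,\delta}_{\alpha,\beta}\,|\delta\rangle\ot|\gamma\rangle .
\end{align*}
We call $\alpha+\beta$ the weight of $|\alpha\rangle\ot|\beta\rangle$.
Since $\check{R}(z)$ commutes with the $k_i$, it preserves weights.

\begin{theorem}[{\cite[Th.~2]{KMMO}}]\label{th:fac}
Let $l \le m$. Then $\check{R}(z)$ is regular at $z=q^{l-m}$, and
\begin{align}\label{fac}
R(q^{l-m})^{\gamma,\delta}_{\alpha,\beta}
= \delta^{\gamma+\delta}_{\alpha+\beta}\,
q^{\pr{\alpha}{\beta-\gamma}+\pr{\beta-\gamma}{\gamma}}
\binom{m}{l}_{\!q^2}^{\!-1}\,\prod_{j=1}^{n+1}\binom{\beta_j}{\gamma_j}_{\!q^2}.
\end{align}
\end{theorem}

The proof rests on two lemmas.
For $a,b\ge0$, define $M: V_a\ot V_b\to V_{a+b}$ and $D: V_{a+b}\to V_a\ot V_b$ by
\begin{align}
M(|\alpha\rangle\ot|\beta\rangle) &= q^{\pr{\alpha}{\beta}}|\alpha+\beta\rangle,
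\label{M}\\
D|\rho\rangle &= \sum_{\substack{\alpha\in B_a,\,\beta\in B_b\\ \alpha+\beta=\rho}}
q^{\pr{\alpha}{\beta}}\prod_{j=1}^{n+1}\binom{\rho_j}{\beta_j}_{\!q^2}
|\alpha\rangle\ot|\beta\rangle .
\label{D}
\end{align}

\begin{lemma}\label{le:MD}
For any $w\in\C^\times$, the following are homomorphisms of $U_q(A^{(1)}_n)$-modules:
\begin{align*}
M: V_a(wq^{-b})\ot V_b(wq^{a}) \to V_{a+b}(w),\qquad
D: V_{a+b}(w) \to V_a(wq^{b})\ot V_b(wq^{-a}).
\end{align*}
\end{lemma}

\begin{proof}
Both maps preserve weights, so they commute with $k_i$.
The definition of the pairing gives
\begin{align}\label{shift}
\pr{\hi}{\alpha} = \alpha_{i+1}-\epsilon|\alpha|,\qquad
\pr{\alpha}{\hi} = \epsilon|\alpha|-\alpha_i .
\end{align}
In each of the four lines below, the terms $\epsilon a$ and $\epsilon b$ coming from
(\ref{shift}) cancel the shifts of $w$, and the bracket is summed by
\begin{align}\label{add}
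q^{s}[r]+q^{-r}[s]=[r+s].
\end{align}

For $M$, we have from (\ref{act}) and (\ref{shift})
\begin{align*}
M\Delta e_i(|\alpha\rangle\ot|\beta\rangle)
&= w^{\epsilon}q^{\pr{\alpha}{\beta}}
\bigl(q^{\alpha_i}[\beta_i]+q^{-\beta_i}[\alpha_i]\bigr)|\alpha+\beta-\hi\rangle,\\
M\Delta f_i(|\alpha\rangle\ot|\beta\rangle)
&= w^{-\epsilon}q^{\pr{\alpha}{\beta}}
\bigl(q^{\beta_{i+1}}[\alpha_{i+1}]+q^{-\alpha_{i+1}}[\beta_{i+1}]\bigr)
|\alpha+\beta+\hi\rangle .
\end{align*}
By (\ref{add}) these are $e_i$ and $f_i$ applied to $M(|\alpha\rangle\ot|\beta\rangle)$.

For $D$, use the divided powers $|\alpha)=|\alpha\rangle/\prod_j[\alpha_j]!$.
We have $\binom{r+s}{s}_{\!q^2}=q^{rs}\frac{[r+s]!}{[r]![s]!}$ and
$\pr{\alpha}{\beta}+\sum_j\alpha_j\beta_j+\pr{\beta}{\alpha}=ab$.
Hence (\ref{D}) and (\ref{act}) become
\begin{gather*}
D|\rho)=\sum_{\alpha+\beta=\rho}q^{ab-\pr{\beta}{\alpha}}\,|\alpha)\ot|\beta),\\
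e_i|\alpha+\hi)=x^{\epsilon}[\alpha_{i+1}]\,|\alpha),\qquad
f_i|\alpha-\hi)=x^{-\epsilon}[\alpha_i]\,|\alpha).
\end{gather*}
The coefficient of $|\alpha)\ot|\beta)$ is therefore
\begin{align*}
w^{\epsilon}q^{ab-\pr{\beta}{\alpha}}
\bigl(q^{-\alpha_{i+1}}[\beta_{i+1}]+q^{\beta_{i+1}}[\alpha_{i+1}]\bigr)
\quad&\text{in }\ (\Delta e_i)D|\alpha+\beta+\hi),\\
w^{-\epsilon}q^{ab-\pr{\beta}{\alpha}}
\bigl(q^{-\beta_i}[\alpha_i]+q^{\alpha_i}[\beta_i]\bigr)
\quad&\text{in }\ (\Delta f_i)D|\alpha+\beta-\hi).
\end{align*}
By (\ref{add}) these are its coefficients in $De_i|\alpha+\beta+\hi)$
and $Df_i|\alpha+\beta-\hi)$.
\end{proof}

\begin{lemma}\label{le:cyc}
If $x/y\neq q^{l+m-2t}$ for $t=0,\ldots,m-1$, then $u_l\ot u_m$ generates
$V_l(x)\ot V_m(y)$.
\end{lemma}

\begin{proof}
Let $U$ be the submodule it generates.
Put $u'=|0,\ldots,0,1,l-1\rangle$,
$v_t=|0,\ldots,0,t,m-t\rangle$ and $E=e_{n-1}\cdots e_1e_0$.
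For $0\le t<m$ we have
\begin{align*}
\Delta f_n(u_l\ot v_t) &= [l]\,u'\ot v_t+q^{-l}[m-t]\,u_l\ot v_{t+1},\\
\Delta E(u_l\ot v_t) &= xq^{2t-m}[l]\,u'\ot v_t+y[m-t]\,u_l\ot v_{t+1}.
\end{align*}
In the second line, $e_0$ moves one unit to position $1$ in one of the two factors,
and $e_1,\ldots,e_{n-1}$ can only carry that unit on to position $n$.
When it is in the left factor, $k_{n-1}\cdots k_0=k_n^{-1}$ acts on $v_t$
and gives $q^{2t-m}$.
By the hypothesis, $u'\ot v_t$ can be eliminated between the two lines,
leaving a nonzero multiple of $u_l\ot v_{t+1}$.
Since $v_0=u_m$, induction gives $u_l\ot v_t\in U$ for all $t$.

For $1\le i<n$ we have $\Delta f_i(u_l\ot v)=u_l\ot f_iv$,
and these $f_i$ produce every basis vector of $V_m$ from the $v_t$.
Thus $u_l\ot V_m\subset U$.
Finally, $f_i\ot1=\Delta f_i-k_i^{-1}\ot f_i$ shows that
$|\alpha\rangle\ot V_m\subset U$ implies $f_i|\alpha\rangle\ot V_m\subset U$.
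The $f_i$ produce every basis vector of $V_l$ from $u_l$, so $U$ is the whole module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fac}]
Let $z_0=q^{l-m}$ and $x=z_0y$.
Lemma \ref{le:cyc} applies, because $l-m=l+m-2t$ only for $t=m$.
Hence a homomorphism from $V_l(x)\ot V_m(y)$ is determined by its value on $u_l\ot u_m$.
If $\check{R}(z)$ had a pole at $z_0$, its leading Laurent coefficient would be
a nonzero homomorphism which kills $u_l\ot u_m$ by (\ref{nor}).
So $\check{R}(z)$ is regular at $z_0$, and
$\check{R}(z_0)$ is the only homomorphism to $V_m(y)\ot V_l(x)$ satisfying (\ref{nor}).

Lemma \ref{le:MD} with $w=y$ provides a homomorphism
\begin{align*}
V_l(x)\ot V_m(y)
\xrightarrow{\ 1\ot D\ } V_l(x)\ot V_{m-l}(yq^{l})\ot V_l(x)
\xrightarrow{\ M\ot1\ } V_m(y)\ot V_l(x).
\end{align*}
By (\ref{D}) and (\ref{M}) it sends $|\alpha\rangle\ot|\beta\rangle$ to
\begin{align*}
\sum_{\gamma\in B_l}
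q^{\pr{\beta-\gamma}{\gamma}}\prod_{j=1}^{n+1}\binom{\beta_j}{\gamma_j}_{\!q^2}\;
q^{\pr{\alpha}{\beta-\gamma}}\,|\alpha+\beta-\gamma\rangle\ot|\gamma\rangle .
\end{align*}
In particular it sends $u_l\ot u_m$ to $\binom{m}{l}_{\!q^2}u_m\ot u_l$.
It therefore equals $\binom{m}{l}_{\!q^2}\check{R}(z_0)$, which is (\ref{fac}).
\end{proof}

\subsection{\mathversion{bold}Sum rule for $S(z)$}\label{ss:S}

The stochastic $R$ matrix $S(z)$ of \cite{KMMO} has the elements
\begin{align}\label{S}
S(z)^{\gamma,\delta}_{\alpha,\beta}
= q^{\pr{\delta}{\gamma}-\pr{\alpha}{\beta}}R(z)^{\gamma,\delta}_{\alpha,\beta}.
\end{align}

\begin{theorem}[{\cite[Th.~6]{KMMO}}]\label{th:sum}
For all $l,m\ge1$, $\alpha\in B_l$ and $\beta\in B_m$, the identity
\begin{align*}
\sum_{\gamma\in B_l,\,\delta\in B_m}S(z)^{\gamma,\delta}_{\alpha,\beta}=1
\end{align*}
of rational functions of $z$ holds.
\end{theorem}

\begin{proof}
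Consider $T=M\check{R}(z)-M: V_l\ot V_m\to V_{l+m}$.
The action of $e_1,\ldots,e_n$ does not involve the spectral parameters,
so $T$ commutes with them by Lemma \ref{le:MD}.
It kills $u_l\ot u_m$ by (\ref{nor}).
By (\ref{M}) and (\ref{S}),
\begin{align*}
T(|\alpha\rangle\ot|\beta\rangle)=c\,|\alpha+\beta\rangle,\qquad
c=q^{\pr{\alpha}{\beta}}
\Bigl(\sum_{\gamma,\delta}S(z)^{\gamma,\delta}_{\alpha,\beta}-1\Bigr).
\end{align*}
Choose a monomial $g$ in $e_1,\ldots,e_n$ such that $g|\alpha+\beta\rangle$
is a nonzero multiple of $u_{l+m}$.
Then $\Delta g(|\alpha\rangle\ot|\beta\rangle)$ has weight $(0,\ldots,0,l+m)$,
so it is a multiple of $u_l\ot u_m$.
Hence $c\,g|\alpha+\beta\rangle=T\Delta g(|\alpha\rangle\ot|\beta\rangle)=0$,
and $c=0$.
\end{proof}

\begin{remark}\label{re:ybe}
The Yang-Baxter equation passes from $R(z)$ to $S(z)$ by a conjugation (cf.~\cite{Ku}).
Let $G$ multiply $|\alpha\rangle\ot|\beta\rangle\ot|\gamma\rangle$ by
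$q^{\pr{\alpha}{\beta}+\pr{\alpha}{\gamma}+\pr{\beta}{\gamma}}$,
and define $\check{S}$ from (\ref{S}) in the same way as $\check{R}$.
Conservation of weights gives $G(\check{R}\ot1)G^{-1}=\check{S}\ot1$ and
$G(1\ot\check{R})G^{-1}=1\ot\check{S}$.
\end{remark}

It remains to put Theorem \ref{th:fac} in the $q$-Hahn form.
This is a change of notation, done as in \cite[Prop.~7]{KMMO}.
Let $\bar\beta$ denote $\beta$ with its last entry deleted, and set
\begin{align*}
\Phi_p(\bar\gamma|\bar\beta;\lambda,\mu)
= p^{\pr{\bar\beta-\bar\gamma}{\bar\gamma}}
\Bigl(\frac{\mu}{\lambda}\Bigr)^{|\bar\gamma|}
\frac{(\lambda;p)_{|\bar\gamma|}\,(\mu/\lambda;p)_{|\bar\beta|-|\bar\gamma|}}
{(\mu;p)_{|\bar\beta|}}
\prod_{j=1}^n\binom{\beta_j}{\gamma_j}_{\!p}
\end{align*}
if $\gamma_j\le\beta_j$ for all $j\le n$, and $\Phi_p=0$ otherwise.

\begin{proposition}\label{pr:Phi}
For $l\le m$ and $p=q^2$,
\begin{align*}
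S(q^{l-m})^{\gamma,\delta}_{\alpha,\beta}
=\delta^{\gamma+\delta}_{\alpha+\beta}\,
p^{\pr{\beta-\gamma}{\gamma}}\binom{m}{l}_{\!p}^{\!-1}
\prod_{j=1}^{n+1}\binom{\beta_j}{\gamma_j}_{\!p}
=\delta^{\gamma+\delta}_{\alpha+\beta}\,
\Phi_p(\bar\gamma|\bar\beta;p^{-l},p^{-m}).
\end{align*}
\end{proposition}

\begin{proof}
For $\delta=\alpha+\beta-\gamma$, the exponent in (\ref{S}) equals
$\pr{\beta-\gamma}{\gamma}-\pr{\alpha}{\beta-\gamma}$.
Together with (\ref{fac}) this gives the first equality.
For the second, put $r=|\bar\gamma|$ and $s=|\bar\beta|-r$.
Both sides vanish unless $\gamma_j\le\beta_j$ for all $j\le n$ and $s\le m-l$.
In the remaining case, three applications of
$(p)_a/(p)_{a-k}=(-1)^kp^{ak-k(k-1)/2}(p^{-a};p)_k$ give
\begin{align*}
\binom{m}{l}_{\!p}^{\!-1}\binom{m-r-s}{l-r}_{\!p}
=p^{(l-m)r-s(l-r)}\,\frac{(p^{-l};p)_r\,(p^{l-m};p)_s}{(p^{-m};p)_{r+s}}.
\end{align*}
The claim follows, since $\beta_{n+1}=m-r-s$, $\gamma_{n+1}=l-r$ and
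$\pr{\beta-\gamma}{\gamma}=\pr{\bar\beta-\bar\gamma}{\bar\gamma}+s(l-r)$.
\end{proof}

\section{Summary}\label{sec:end}

We have derived the factorization (Theorem \ref{th:fac}) and the sum rule
(Theorem \ref{th:sum}) for all $n$, $l$ and $m$ covered by \cite{KMMO}
from the single addition law (\ref{add}) and one elimination between two vectors.
The elimination (Lemma \ref{le:cyc}) is not needed for the sum rule.
In Theorem \ref{th:fac} it supplies both the regularity of $R(z)$ and the
uniqueness of the intertwiner at the special point.

The form (\ref{two}) also accounts for the shape of the answer.
The condition $l\le m$ is what allows $V_l$ to be split off from $V_m$.
The value $z=q^{l-m}$ is the one at which the remainder can be merged with
the incoming $V_l$.
In the stochastic gauge, merging is plain addition of particle numbers.
The weight in Proposition \ref{pr:Phi} thus comes from the splitting alone,
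which is why it is independent of $\alpha$ and defines a zero range dynamics.

\appendix

\section{Example of merging and splitting}\label{app:ex}

Take $n=2$, $l=2$, $m=3$, $\alpha=011$ and $\beta=201$.
From (\ref{D}) and (\ref{M}),
\begin{gather*}
D|201\rangle=q(1+q^2)\,|100\rangle\ot|101\rangle+|001\rangle\ot|200\rangle,\\
M(|011\rangle\ot|100\rangle)=|111\rangle,\qquad
M(|011\rangle\ot|001\rangle)=q\,|012\rangle .
\end{gather*}
Therefore
\begin{align*}
\check{R}(q^{-1})(|011\rangle\ot|201\rangle)
=\frac{q(1+q^2)\,|111\rangle\ot|101\rangle+q\,|012\rangle\ot|200\rangle}{1+q^2+q^4}.
\end{align*}
The first coefficient is $q(1-q^4)/(1-q^6)$, as in \cite[App.~A]{KMMO}.
Applying $M$ to the right side gives $q|212\rangle=M(|011\rangle\ot|201\rangle)$.
Equivalently, the two nonzero elements of $S(q^{-1})$ with this input are
$(q^2+q^4)/(1+q^2+q^4)$ and $1/(1+q^2+q^4)$, whose sum is $1$.

\end{document}
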